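\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Eh}{\hat{\mathbf{E}}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title{Multiple exercise problems with arbitrary refraction periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve perpetual optimal multiple stopping problems whose refraction periods have an arbitrary distribution, constant periods included. For every L\'evy process and every regular linear diffusion with inaccessible boundaries, the problem with $N$ rights reduces to one ordinary stopping problem with $N$ periods for an explicit Markov chain, and threshold rules are optimal. The only structural assumption on the payoff is the one needed for threshold rules to be optimal with one right at all strikes. For infinitely many rights we obtain the threshold and the value explicitly. In exponential L\'evy models, this gives the exercise level of a swing option in closed form in terms of European option prices. Finally, we show that for the exponential Ornstein--Uhlenbeck process with a constant refraction period, the exercise region of a call with many rights and a small strike is disconnected.
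\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the following problem. An agent observes a Markov process $X$ and owns $N\le\infty$ rights. A right used at time $\tau$ pays $g(X_\tau)$ and blocks the other rights for a refraction period. The periods are independent with a common, arbitrary law, and the agent maximizes the expected discounted sum of the payments. With constant periods, this is the standard model of a perpetual swing option.

It is well known that such a problem can be written as a chain of $N$ ordinary stopping problems, each of which contains the value of the previous one in its payoff. See Carmona and Touzi \cite{CT}, Carmona and Dayanik \cite{CD} for linear diffusions, and Christensen, Irle and J\"urgens \cite{CIJ} for random periods. The optimality of threshold rules has been studied for puts and calls on the geometric Brownian motion \cite{CT} and on classes of geometric L\'evy processes \cite{ZM,LYZ,DPT}. In particular, Leung, Yamazaki and Zhang \cite{LYZ} treat general refraction laws when the upward jumps are absent or of phase type. They determine the thresholds recursively, and they also allow negative discount rates, which we do not. For diffusions on a finite horizon, Ano \cite{Ano} obtains one-sided regions under a single-crossing hypothesis imposed at each number of rights.

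The difficulty is that the payoffs in the chain are not explicit. Christensen and Lempa \cite{CL} overcame it for exponential periods of rate $\lambda$. They showed that the problem with $N=\infty$ then reduces to an ordinary one with discount rate $r+\lambda$, and they gave conditions for threshold rules when $N<\infty$. Their argument rests on the resolvent equation, and they remark that an explicit construction seems impossible for other refraction laws. Constant periods have accordingly been handled by simulation or by Erlang approximation, see \cite{LYZ2}. To our knowledge, the threshold for $N=\infty$ and a constant period has not been identified even in the Black--Scholes model.

We remove the restriction on the refraction law. Let $M$ be the maximum of $X$ up to an independent exponential time whose rate is the discount rate $r$. Suppose that $g(x)=(\E_x\{h(M)\})^+$ for a non-decreasing $h$. We show that the value with $N$ rights is
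\[
V^N(x)=\E_x\{w_N(M)\},\qquad w_N(y)=\sup_{\nu\le N}\Eh_y\Big\{\sum_{k<\nu}\beta^kh(Y_k)\Big\}.
\]
Here $\beta$ is the expected discount factor of one refraction period, $Y$ is a \emph{dual} Markov chain, and $\nu$ is a single stopping time. Thus the number of rights turns into a time to maturity. We construct the dual chain for all L\'evy processes and all regular linear diffusions with inaccessible boundaries. For these processes it follows that if threshold rules are optimal for one right at every real strike, then they are optimal for every number of rights and every refraction law.

For $N=\infty$ the dual problem can be solved explicitly. For a call with strike $K$ on any geometric L\'evy process, with constant period $\delta$, the optimal exercise level is
\[
K\exp\Big(\int_0^\infty \frac{C(t)}{t}\,dt-\sum_{k=1}^\infty\frac{C(k\delta)}{k}\Big),
\]
where $C(t)$ is the price of the European call with maturity $t$, spot $1$ and strike $1$. The duality also applies when a finite volume is exercised at a bounded rate. On the other hand, one-sidedness of the single stopping problem at the given strike is not enough. We show that threshold rules can fail for the call on the exponential Ornstein--Uhlenbeck process, the basic mean-reverting model of commodity prices.

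The use of the running maximum in ordinary optimal stopping is due to many authors, among them \cite{DLT,Mor,BL,CST,AM}. The idea of one function serving all strikes comes from \cite{BEK,BF}. The recursion in \cite{LYZ}, which inverts a rational Wiener--Hopf factor, is the closest precursor of our recursion for finite $N$.

Section \ref{sec:setting} states the problem and discusses the assumption on the payoff. Section \ref{sec:red} proves the reduction for general strong Markov processes that have a dual chain, and Section \ref{sec:dual} constructs this chain. Section \ref{sec:levy} contains the closed-form solutions for L\'evy processes. The mean-reverting example is studied in Section \ref{sec:ou}.

\section{The multiple stopping problem}\label{sec:setting}

Let $X$ be a conservative Borel strong Markov process on an open interval $E=(\ell,\varrho)$, with a filtration $\mathbb F$ satisfying the usual conditions. Its paths are right-continuous, have left limits in $E$, and are left-continuous over stopping times. Fix $r>0$. The refraction periods $U,U_1,U_2,\dots$ are IID with values in $[0,\infty)$, independent of $\mathcal F_\infty$, and $\Pp(U>0)>0$. We write
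\[
S_k=U_1+\dots+U_k,\qquad \beta=\E\{e^{-rU}\}\in(0,1),\qquad Qv(x)=\E_x\{e^{-rU}v(X_U)\}.
\]

Let $\mathbb F^i$ be the right-continuous filtration obtained by adding $U_1,\dots,U_{i-1}$ to $\mathbb F$ at time zero. By independence, $X$ keeps the above properties in $\mathbb F^i$. A \emph{policy} is a sequence $(\tau_i)$ such that $\tau_i$ is an $\mathbb F^i$-stopping time and $\tau_{i+1}\ge\tau_i+U_i$. For a payoff $g:E\to[0,\infty)$ and $N\le\infty$, the problem is
\begin{equation}\label{eq:problem}
V^N(x)=\sup_{(\tau_i)}\E_x\Big\{\sum_{i=1}^Ne^{-r\tau_i}g(X_{\tau_i})\Big\}.
\end{equation}
Discounted terms are zero at infinite times, $V^0=0$, and $\infty-i=\infty$. The \emph{threshold policy} with levels $x_n\in[\ell,\varrho]$, where $n$ counts the remaining rights, is
\begin{equation}\label{eq:policy}
\tau_i=\inf\{t\ge\tau_{i-1}+U_{i-1}:X_t\ge x_{N-i+1}\},\qquad \tau_0=U_0=0.
\end{equation}
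In \cite{CIJ,CL} the length of a period is revealed only when it ends. That class of policies is contained in ours and contains \eqref{eq:policy}, so our optimality results hold for it as well. The \emph{exercise region} is $\mathcal S^N=\{V^N=g+QV^{N-1}\}$.

\subsection{Payoffs and the running maximum}
Let $T$ be exponential with rate $r$ and independent of everything else. Put
\[
M_s=\sup_{s\le t\le T}X_t,\qquad M=M_0,\qquad \Lambda f(x)=\E_x\{f(M)\},\qquad H_z=\inf\{t\ge0:X_t\ge z\}.
\]
Note that $f\le\Lambda f$ if $f$ is non-decreasing. Our assumption on the payoff is the following.
\begin{itemize}
\item[\textbf{(A1)}] There is a non-decreasing, right-continuous $h:E\to[-\infty,\infty)$ with $\Lambda h^+<\infty$ and $g=(\Lambda h)^+$.
\end{itemize}
Sections \ref{sec:dual} and \ref{sec:levy} show how to check it. The next lemma is standard, cf.\ \cite{CST}.

\begin{lemma}\label{lem:max}
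Let $f\ge0$ be non-decreasing and let $\xi\le\tau$ be $\mathbb F^i$-stopping times. Then
\begin{equation}\label{eq:max}
\E_x\{e^{-r\xi}\Lambda f(X_\xi)\}=\E_x\{f(M_\xi);\,\xi<T\}\ge\E_x\{e^{-r\tau}\Lambda f(X_\tau)\}.
\end{equation}
Equality holds if $f=0$ on $(\ell,z)$ and $\tau=\inf\{t\ge\xi:X_t\ge z\}$. In particular, $Q\Lambda f\le\Lambda f$ and $\Pp_x(M\ge z)=\E_x\{e^{-rH_z}\}$.
\end{lemma}

\begin{proof}
The identity in \eqref{eq:max} follows from the strong Markov property and the lack of memory of $T$. The inequality follows from this identity for $\tau$, because $M_\tau\le M_\xi$ on $\{\tau<T\}$.

For the case of equality we may assume $z\in E$. On $\{\tau<T\}$ we have $M_\tau=M_\xi$. By left-continuity over stopping times, the times $\inf\{t\ge\xi:X_t\ge z-1/j\}$ increase to $\tau$ almost surely. Hence $M_\xi<z$, and so $f(M_\xi)=0$, almost surely on $\{\xi<T<\tau\}$. Finally, $\Pp_x(T=\tau)=0$.
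\end{proof}

The following proposition shows that (A1) is forced if one right is to be exercised at a threshold for all strikes. It is a version of the representation results in \cite{BEK,BF}, and we include its short proof.

\begin{proposition}\label{prop:nec}
Let $G:E\to\R$ be continuous. Assume for all $x$ that $\E_x\{\sup_te^{-rt}G^+(X_t)\}<\infty$ and $e^{-rt}G^+(X_t)\to0$ $\Pp_x$-almost surely. Suppose that for every $K\in\R$ there is $z(K)\in[\ell,\varrho]$ such that $H_{z(K)}$ is optimal, for all $x$, in
\[
v_x(K)=\sup_\tau\E_x\{e^{-r\tau}(G(X_\tau)-K)\}.
\]
Then $G=\Lambda h$ for a function $h$ as in \textup{(A1)}.
\end{proposition}

\begin{proof}
The function $v_x$ is finite and convex, and $-\Pp_x(M\ge z(K))$ is a subgradient at $K$. So $\Pp_x(M\ge z(K))$ is non-increasing in $K$. By right-continuity of the paths, this probability equals one exactly when $x\ge z(K)$. Therefore $z$ is non-decreasing.

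Put $h(y)=\sup\{K:z(K)\le y\}$, with $\sup\emptyset=-\infty$. This function is non-decreasing and right-continuous. Moreover $h\le G$, since $z(K)\le y$ implies $G(y)-K=v_y(K)\ge0$. Dominated convergence gives $v_x(K)\to0$ as $K\to\infty$, so
\[
v_x(K)=\int_K^\infty\Pp_x(M\ge z(k))\,dk=\E_x\{(h(M)-K)^+\}.
\]
Thus $\Lambda h^+<\infty$, and $v_x(K)+K\downarrow\Lambda h(x)$ as $K\to-\infty$. On the other hand,
\[
G(x)\le v_x(K)+K\le\E_x\Big\{\sup_{0\le t\le\infty}\big(e^{-rt}G(X_t)+K(1-e^{-rt})\big)\Big\}.
\]
By right-continuity at $t=0$, the right-hand side decreases to $G(x)$ as $K\to-\infty$.
\end{proof}

\section{Reduction to an ordinary stopping problem}\label{sec:red}

In terms of $h$, solving an ordinary stopping problem amounts to taking a positive part. To use this repeatedly, we need to know what a refraction period does to $h$. This is the content of our second assumption, which does not involve the payoff.
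\begin{itemize}
\item[\textbf{(A2)}] There is a Markov kernel $\Pi$ on $E$ such that $x\mapsto\Pi(x,[y,\varrho))$ is non-decreasing and right-continuous for each $y\in E$, and
\[
Q\Lambda f=\beta\Lambda\Pi f\quad\text{for all Borel }f\ge0.
\]
\end{itemize}
The \emph{dual chain} $(Y_k)_{k\ge0}$ is the Markov chain with kernel $\Pi$, and $\Eh_y$ denotes expectation given $Y_0=y$. Let $f\ge0$ be non-decreasing. Writing $f=\int_0^\infty\one_{\{f\ge a\}}da$, we see that $\Pi f$ is non-decreasing. It is also right-continuous if $f$ is right-continuous and $\Pi f<\infty$.

\subsection{The finite stopping problem}
Define
\begin{equation}\label{eq:rec}
w_0=0,\qquad h_n=h+\beta\Pi w_{n-1},\qquad w_n=h_n^+.
\end{equation}
These functions are non-decreasing in the state and in $n$. By (A2) and Lemma \ref{lem:max},
\[
\beta\Pi w_{n-1}\le\beta\Lambda\Pi w_{n-1}=Q\Lambda w_{n-1}\le\Lambda w_{n-1}.
\]
By induction, $\Lambda w_n\le n\Lambda h^+<\infty$, and $h_n$ and $w_n$ are right-continuous. Hence there are levels $x_1\ge x_2\ge\cdots$ in $[\ell,\varrho]$ with
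\begin{equation}\label{eq:levels}
\{h_n\ge0\}=\{x\in E:x\ge x_n\}.
\end{equation}
The recursion \eqref{eq:rec} is the backward induction of an ordinary stopping problem:
\begin{equation}\label{eq:dualproblem}
w_n(y)=\sup_{0\le\nu\le n}\Eh_y\Big\{\sum_{k<\nu}\beta^kh(Y_k)\Big\},\qquad
h_n(y)=\sup_{1\le\nu\le n}\Eh_y\Big\{\sum_{k<\nu}\beta^kh(Y_k)\Big\},
\end{equation}
where $\nu$ ranges over the stopping times of $Y$. The level $x_n$ is the stopping boundary of this problem when $n$ periods remain.

\begin{theorem}\label{thm:finite}
Assume \textup{(A1)} and \textup{(A2)}, and let $N<\infty$. Then
\[
V^N(x)=\E_x\{w_N(M)\},
\]
and the threshold policy with the levels \eqref{eq:levels} is optimal. It exercises only where $\Lambda h\ge0$. A point $x$ with $g(x)>0$ belongs to $\mathcal S^N$ if and only if $x\ge x_N$.
\end{theorem}

\begin{proof}
Put $v_n=\Lambda w_n$. By (A2),
\[
v_n\ge\Lambda h_n=\Lambda h+Qv_{n-1}.
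\]
For $x\ge x_n$ this is an equality, because $M\ge x$. For $x<x_n$ it is strict, because $\Pp_x(M<x_n)>0$. We also have $v_n\ge v_{n-1}\ge Qv_{n-1}$. Together these facts give
\begin{equation}\label{eq:key}
v_n\ge g+Qv_{n-1}\ \text{ on }E,\qquad v_n-Qv_{n-1}=\Lambda h=g\ \text{ on }\{x\ge x_n\}.
\end{equation}

Take any policy, and put $\xi_0=0$ and $\xi_i=\tau_i+U_i$. Let $n=N-i+1$. We apply Lemma \ref{lem:max}, then \eqref{eq:key}, and then the strong Markov property at $\tau_i$ together with the independence of $U_i$ from $\mathcal F^i_\infty$:
\begin{equation}\label{eq:step}
\begin{split}
\E_x\{e^{-r\xi_{i-1}}v_n(X_{\xi_{i-1}})\}&\ge\E_x\{e^{-r\tau_i}v_n(X_{\tau_i})\}
\ge\E_x\{e^{-r\tau_i}(g+Qv_{n-1})(X_{\tau_i})\}\\
&=\E_x\{e^{-r\tau_i}g(X_{\tau_i})\}+\E_x\{e^{-r\xi_i}v_{n-1}(X_{\xi_i})\}.
\end{split}
\end{equation}
Summing over $i=1,\dots,N$ gives $v_N\ge V^N$. For the threshold policy, the first inequality in \eqref{eq:step} is an equality since $w_n=0$ below $x_n$. The second is an equality since $X_{\tau_i}\ge x_n$. So this policy earns $v_N$. The description of $\mathcal S^N$ follows from the first paragraph.
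\end{proof}

\subsection{The infinite stopping problem}
Let $\zeta$ be independent of $Y$ with $\Pp(\zeta\ge k)=\beta^k$ for $k\ge0$. Put
\[
\underline Y=\min_{k\le\zeta}Y_k,\qquad\overline Y=\max_{k\le\zeta}Y_k,\qquad\eta=\inf\{k\ge1:Y_k<Y_0\},
\]
and
\begin{equation}\label{eq:gamma}
\gamma(x)=\frac1{c(x)}\,\Eh_x\Big\{\sum_{k<\eta}\beta^kh(Y_k)\Big\},\qquad c(x)=\Eh_x\Big\{\sum_{k<\eta}\beta^k\Big\}.
\end{equation}
This function is given directly by the data, with no optimization. It plays the role of a Gittins index for the dual chain, and the running minimum below is familiar from that theory \cite{Web}.

\begin{theorem}\label{thm:infinite}
Assume \textup{(A1)}, \textup{(A2)} and $V^\infty<\infty$ on $E$. Then $\gamma$ is well defined with values in $[-\infty,\infty)$, and $\{\gamma\ge0\}=\{x\in E:x\ge x_\infty\}$ for some $x_\infty\in[\ell,\varrho]$. The threshold policy with level $x_\infty$ is optimal for $N=\infty$, and
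\begin{equation}\label{eq:Vinf}
V^\infty(x)=\E_x\{w_\infty(M)\},\qquad w_\infty(y)=\lim_{n\to\infty}w_n(y)=\frac1{1-\beta}\,\Eh_y\{\gamma^+(\underline Y)\}.
\end{equation}
\end{theorem}

\begin{proof}
(1) Write $w=\lim w_n$. Since $g\ge0$, monotone convergence gives $V^\infty=\lim V^n=\Lambda w$. By (A2), \eqref{eq:max} and dominated convergence,
\begin{equation}\label{eq:tail}
\beta^n\Pi^nw(x)\le Q^n\Lambda w(x)\le\E_x\{w(M);\,S_n<T\}\longrightarrow0.
\end{equation}
From \eqref{eq:rec} we get $w=h_\infty^+$, where $h_\infty=\lim h_n=h+\beta\Pi w$, and by induction
\begin{equation}\label{eq:error}
0\le w-w_n\le\beta^n\Pi^nw.
\end{equation}
The right-hand side is non-decreasing in the state, so $w_n\to w$ locally uniformly. Hence $w$ and $h_\infty$ are right-continuous, and $\{h_\infty\ge0\}=\{x\ge x_\infty\}$ for some $x_\infty$.

Now \eqref{eq:key} holds for $n=\infty$ by the same argument, with $v_\infty=\Lambda w$. So \eqref{eq:step} holds with equalities for the threshold policy with level $x_\infty$. Since $\xi_i\ge S_i$, the remainder after $i$ steps is at most $\E_x\{w(M);S_i<T\}$, which tends to zero. Thus this policy is optimal.

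(2) We check that $\sum_k\beta^k\Pi^kh^+<\infty$, so that $\gamma$ is well defined. We may assume that $h(z)>0$ for some $z$. Put $a=\beta\Pi w(z)$. On $\{h>0\}$ we have $h^+=w-\beta\Pi w$, and on $\{h\le0\}$ we have $\beta\Pi w\le a$. So $h^+\le a+w-\beta\Pi w$ on $E$. Applying $\beta^k\Pi^k$ and summing gives the bound $a/(1-\beta)+w$.

(3) Taking $\nu=\eta\wedge n$ in \eqref{eq:dualproblem} and letting $n\to\infty$ gives $c\gamma\le h_\infty$. Thus $\gamma<0$ below $x_\infty$. Now let $x\ge x_\infty$. Then $w=h+\beta\Pi w$ on $[x,\varrho)$, so
\[
w(x)=\Eh_x\Big\{\sum_{k<\eta\wedge n}\beta^kh(Y_k)+\beta^{\eta\wedge n}w(Y_{\eta\wedge n})\Big\}.
\]
By \eqref{eq:tail}, the limit is $w(x)=c(x)\gamma(x)+\Eh_x\{\beta^\eta w(Y_\eta)\}$. Since $w(Y_\eta)\le w(x)$, we obtain $\gamma(x)\ge0$. This identifies the set $\{\gamma\ge0\}$.

(4) The equation
\[
w(x)=c(x)\gamma^+(x)+\Eh_x\{\beta^\eta w(Y_\eta)\}
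\]
also holds for $x<x_\infty$, where all its terms vanish. Iterate it along the times $0=\eta_0<\eta_1<\cdots$ at which $Y$ reaches a new strict minimum. The remainder after $j$ steps is at most $\beta^jw(x)$. By the strong Markov property,
\[
w(x)=\Eh_x\Big\{\sum_{j\ge0}\gamma^+(Y_{\eta_j})\sum_{\eta_j\le k<\eta_{j+1}}\beta^k\Big\}
=\sum_{k\ge0}\beta^k\,\Eh_x\Big\{\gamma^+\Big(\min_{i\le k}Y_i\Big)\Big\}.
\]
This is \eqref{eq:Vinf}.
\end{proof}

\section{Existence of the dual chain}\label{sec:dual}

We now verify (A2) for the two main classes of dynamics, whatever the law of $U$.

\subsection{L\'evy processes}
\begin{proposition}\label{prop:levy}
Every real L\'evy process satisfies \textup{(A2)}. The dual chain is the random walk with step distribution $\beta^{-1}\E_0\{e^{-rU};X_U\in dy\}$.
\end{proposition}

\begin{proof}
With this choice $\beta\Pi=Q$. Both $Q$ and $\Lambda$ are convolution operators, so they commute. The function $\Pi(x,[y,\infty))=\Pi(0,[y-x,\infty))$ is non-decreasing and right-continuous in $x$.
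\end{proof}

\subsection{Diffusion dynamics}
Let $X$ be a regular linear diffusion on $E$ without killing. Both endpoints are inaccessible, that is, natural or entrance. We use the following classical facts, see \cite[Chapter II]{BS}. For bounded continuous $f$, the function $P_tf(x)=\E_x\{f(X_t)\}$ is continuous on $[0,\infty)\times E$. The increasing fundamental solution $\psi=\psi_r$ is positive, continuous and strictly increasing, with $\psi(\varrho-)=\infty$. The process $e^{-rt}\psi(X_t)$ is a local martingale, and
\[
\phi_y(x):=\Pp_x(M\ge y)=\min\{\psi(x)/\psi(y),1\}.
\]
The last formula gives
\[
\Lambda f(x)=\psi(x)\int_{\psi(x)}^\infty f(\psi^{-1}(u))\,\frac{du}{u^2}.
\]

Call $G$ \emph{$\psi$-concave} if $G=F\circ\psi$ with $F$ concave, and put
\[
DG=G-\psi\,\frac{d^+G}{d\psi}=-\psi^2\,\frac{d^+}{d\psi}\Big(\frac G\psi\Big).
\]
The function $DG$ is the intercept of the right tangent of $F$, so it is non-decreasing and right-continuous. Integrating the second expression yields
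\begin{equation}\label{eq:inverse}
\Lambda DG=G\ \text{ on }(a,\varrho),\quad\text{if $G$ is $\psi$-concave on $(a,\varrho)$ and }(G/\psi)(\varrho-)=0.
\end{equation}
This gives a simple test for (A1).

\begin{lemma}\label{lem:test}
Let $g\ge0$ be right-continuous and let $a\in[\ell,\varrho)$. If $g$ vanishes on $(\ell,a)$, is $\psi$-concave on $(a,\varrho)$, and $(g/\psi)(\varrho-)=0$, then \textup{(A1)} holds.
\end{lemma}

\begin{proof}
Take $h=Dg$ on $(a,\varrho)$ and $h=-\infty$ on $(\ell,a)$, and put $h(a)=h(a+)$ if $a\in E$. By \eqref{eq:inverse}, $\Lambda h=g$ on $(a,\varrho)$, and also at $a$ by passing to the limit. Since $h$ is monotone, this gives $\Lambda h^+<\infty$ on $E$. On $(\ell,a)$ we have $\Lambda h=-\infty$.
\end{proof}

For a diffusion, $Q$ and $\Lambda$ do not commute in general. We construct $\Pi$ from the fact that the semigroup creates no new sign changes. This principle goes back to Sturm, and arguments with non-crossing paths appear in \cite{KM,Hob}. We prove a version that does not require $e^{-rt}\psi(X_t)$ to be a true martingale.

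\begin{lemma}\label{lem:sign}
Let $f$ be bounded and continuous, $t>0$ and $b\ge0$. If $P_tf-b\psi$ takes the strict signs $(-,+)$, respectively $(+,-,+)$, at some increasing sequence of points, then so does $f-be^{-rt}\psi$.
\end{lemma}

\begin{proof}
Put $u(s,x)=P_{t-s}f(x)-be^{-rs}\psi(x)$ for $0\le s\le t$. Then $Z_s=u(s,X_s)$ is a continuous local martingale that is bounded above. Let $\tau$ be the minimum of $t$ and the first zero of $Z$.

If $u(0,x)>0$, then $Z$ is bounded on $[0,\tau]$ under $\Pp_x$, so $\E_x\{Z_\tau\}>0$. Hence there is a continuous path $\omega:[0,t]\to E$ from $x$ with $u(s,\omega(s))>0$ for all $s$.

Suppose in addition that $y<x$ and $u(0,y)<0$. Under $\Pp_y$, the process $X$ cannot meet $\omega$ during $[0,\tau]$. So it stays below $\max\omega$, and $Z$ is again bounded on $[0,\tau]$. Then $\E_y\{Z_\tau\}<0$, and there is a continuous path from $y$ along which $u<0$ on all of $[0,t]$.

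In both sign patterns, every point therefore starts a path along which $u$ keeps its sign. Paths of opposite signs do not meet, so they are in the same order at time $t$.
\end{proof}

\begin{theorem}\label{thm:diffusion}
Every regular linear diffusion without killing and with inaccessible endpoints satisfies \textup{(A2)}, with
\begin{equation}\label{eq:kernel}
\beta\,\Pi(x,[y,\varrho))=\lim_{z\uparrow y}DQ\phi_z(x).
\end{equation}
\end{theorem}

\begin{proof}
(1) We first show that $P_t$, and hence $Q=\E\{e^{-rU}P_U\}$, preserves each of the following properties of a bounded continuous function $f$:
\begin{itemize}
\item[(a)] $f$ is non-decreasing;
\item[(b)] $f$ is non-decreasing and $\psi$-concave;
\item[(c)] $f\ge0$ and $f/\psi$ is non-increasing.
\end{itemize}
If $P_tf$ fails (a), then $P_t(a-f)$ has the pattern $(-,+)$ for some constant $a$. By Lemma \ref{lem:sign} so does $a-f$, and $f$ fails (a).

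Suppose that $f$ satisfies (b) and $P_tf$ is not $\psi$-concave. Then, in the scale $\psi$, some point of its graph lies strictly below a chord. By (a), the slope $b$ of the chord is non-negative. Lowering the chord slightly, we find $a$ such that $P_t(f-a)-b\psi$ has the pattern $(+,-,+)$. Then so does the $\psi$-concave function $f-a-be^{-rt}\psi$, which is impossible.

If $f\ge0$ and $P_tf$ fails (c), then $P_tf-b\psi$ has the pattern $(-,+)$ for some $b>0$. Then so does $f-be^{-rt}\psi$, and $f$ fails (c).

(2) The function $\phi_y$ satisfies (b). So $k_y=DQ\phi_y$ is non-decreasing and right-continuous, with $k_y\le Q\phi_y\le\beta$. By \eqref{eq:inverse}, $\Lambda k_y=Q\phi_y$. For $y<z$, both $\phi_z$ and $\phi_y-\phi_z$ satisfy (c). The second expression for $D$ then gives $0\le k_z\le k_y$.

(3) Put $\bar k_y=\inf_{z<y}k_z$, which is the right-hand side of \eqref{eq:kernel}. It is non-increasing and left-continuous in $y$. In $x$ it is non-decreasing and upper semicontinuous, hence right-continuous. Bounded convergence gives $\Lambda\bar k_y=Q\phi_y$.

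The limits of $\bar k_y$ as $y\downarrow\ell$ and as $y\uparrow\varrho$ are non-decreasing functions with values in $[0,\beta]$. The operator $\Lambda$ maps them to the constants $\beta$ and $0$, respectively. Under $\Pp_x$, the law of $M$ charges every open subinterval of $(x,\varrho)$. So these limits are identically $\beta$ and $0$.

Thus \eqref{eq:kernel} defines a Markov kernel with the required monotonicity and continuity. The finite kernels $Q\Lambda$ and $\beta\Lambda\Pi$ agree on all sets $[y,\varrho)$, so they are equal.
\end{proof}

\begin{remark}
If $dX=\mu(X)dt+\sigma(X)dW$ with smooth coefficients and generator $\mathcal A$, differentiation gives $D\mathcal A=\hat{\mathcal A}D$, where
\[
\hat{\mathcal A}=\frac{\sigma^2}2\frac{d^2}{dx^2}+\Big(\mu+\sigma\sigma'+\sigma^2\Big(\frac{\psi''}{\psi'}-\frac{\psi'}{\psi}\Big)\Big)\frac d{dx}.
\]
Formally, then, $Y$ is obtained by sampling a Darboux transform of $X$. See \cite{AOW,KY} for such intertwinings. We do not use this description.
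\end{remark}

We can now state the structural result with no reference to $h$ or $\Pi$.

\begin{corollary}\label{cor:one}
Let $X$ be a L\'evy process or a diffusion as in Theorem \ref{thm:diffusion}. Let $G$ be continuous and satisfy the two growth conditions of Proposition \ref{prop:nec}. For the payoffs $G-K$, the following are equivalent.
\begin{itemize}
\item[(i)] With one right, a threshold policy is optimal for every $K\in\R$.
\item[(ii)] A threshold policy is optimal for every $K\in\R$, every refraction law, and every $N\le\infty$ for which the value is finite.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (ii) implies (i). Under (i), Proposition \ref{prop:nec} gives $G-K=\Lambda(h-K)$, so Theorems \ref{thm:finite} and \ref{thm:infinite} apply to $(G-K)^+$. By \eqref{eq:key}, the resulting policies exercise only where $G\ge K$. Hence they are optimal for $G-K$ too.
\end{proof}

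\section{Closed-form solutions for L\'evy processes}\label{sec:levy}

In this section $X$ is an arbitrary L\'evy process. Under $\E$, the process $X$ and the random walk $Y$ start at zero, and $M$ is independent of $(Y,\zeta)$.

\begin{theorem}\label{thm:levy}
Assume \textup{(A1)} and $V^\infty<\infty$. Then $\gamma(x)=\E\{h(x+\overline Y)\}$. The optimal threshold for $N=\infty$ is $x_\infty=\inf\{\gamma\ge0\}$, and
\[
V^\infty(x)=\frac1{1-\beta}\,\E\{\gamma^+(x+M+\underline Y)\}.
\]
\end{theorem}

\begin{proof}
Let $f\ge0$ and $p=\Pp(Y_j<0\text{ for }1\le j\le\zeta)$. Split according to the last time at which $\overline Y$ is attained, and then reverse the order of the steps:
\[
\E\{f(\overline Y)\}=p\sum_{k\ge0}\beta^k\E\{f(Y_k);\,Y_k\ge Y_j\text{ for all }j\le k\}
=p\sum_{k\ge0}\beta^k\E\{f(Y_k);\,\eta>k\}.
\]
Taking $f=1$ gives $p=1/c$. Taking $f=h^\pm(x+\cdot)$ gives the formula for $\gamma$. The rest is Theorem \ref{thm:infinite}.
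\end{proof}

\subsection{The call and the put on a geometric L\'evy process}
We use the identities of Spitzer \cite{Spi} and their continuous-time version \cite[Section 45]{Sato}: for $\theta\le0$,
\begin{equation}\label{eq:spitzer}
\log\E\{e^{\theta\overline Y}\}=\sum_{k\ge1}\frac{\beta^k}k\E\{e^{\theta Y_k^+}-1\},\qquad
\log\E\{e^{\theta M}\}=\int_0^\infty\frac{e^{-rt}}t\E\{e^{\theta X_t^+}-1\}\,dt.
\end{equation}
These are L\'evy--Khintchine formulas, so they remain valid for $\theta>0$ whenever the left-hand side is finite \cite[Theorem 25.17]{Sato}. If $\E\{e^{\theta X_1}\}<e^r$, then $\E\{e^{\theta X_T}\}<\infty$. Since $M$ and $X_T-M$ are independent, it follows that $\E\{e^{\theta M}\}<\infty$.

\begin{theorem}\label{thm:call}
Let $g(x)=(e^x-K)^+$ with $K>0$, and assume $\E\{e^{X_1}\}<e^r$. Put
\[
C(t)=e^{-rt}\E\{(e^{X_t}-1)^+\},\qquad\alpha=\E\{e^{-rU+X_U}\}<1.
\]
Then threshold policies are optimal for all $N\le\infty$, and
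\begin{align}
e^{x_\infty}&=K\,\frac{\E\{e^M\}}{\E\{e^{\overline Y}\}}
=K\exp\Big(\int_0^\infty\frac{C(t)}t\,dt-\sum_{k\ge1}\frac{\E\{C(S_k)\}}k\Big),\label{eq:call}\\
V^\infty(x)&=\frac K{1-\beta}\,\E\{(e^{x-x_\infty+M+\underline Y}-1)^+\}.\label{eq:callvalue}
\end{align}
Moreover, $1\le e^{x_n-x_\infty}\le1+\alpha^n/(1-\alpha)$ for all $n\ge1$.
\end{theorem}

\begin{proof}
With $m=\E\{e^M\}$, assumption (A1) holds for $h(x)=e^x/m-K$. The operator $\beta\Pi$ multiplies $e^x$ by $\alpha$. So \eqref{eq:rec} gives $w_n(x)\le e^x/(m(1-\alpha))$, and $V^\infty(x)\le e^x/(1-\alpha)<\infty$. Theorem \ref{thm:levy} gives $\gamma(x)=e^x\E\{e^{\overline Y}\}/m-K$. This proves \eqref{eq:callvalue} and the first equality in \eqref{eq:call}. The second follows from \eqref{eq:spitzer}, since $\beta^k\E\{e^{Y_k^+}-1\}=\E\{C(S_k)\}$.

Since $h_n\le h_\infty$, we have $x_n\ge x_\infty$. By \eqref{eq:error},
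\[
h_n(x_\infty)\ge h_\infty(x_\infty)-\beta^n\Pi^nw_\infty(x_\infty)\ge-\frac{\alpha^ne^{x_\infty}}{m(1-\alpha)}.
\]
As $h_n-h$ is non-decreasing, $h_n(x)\ge h_n(x_\infty)+(e^x-e^{x_\infty})/m$ for $x\ge x_\infty$. This gives the upper bound for $x_n$.
\end{proof}

For the put $(K-e^{X})^+$, apply Theorem \ref{thm:levy} to $-X$. The function $h$ is then bounded above by $K$, so no moment condition is needed. With $C_-(t)=e^{-rt}\E\{(1-e^{X_t})^+\}$, it is optimal to exercise when the price is at most
\[
K\exp\Big(-\int_0^\infty\frac{C_-(t)}t\,dt+\sum_{k\ge1}\frac{\E\{C_-(S_k)\}}k\Big).
\]

\begin{remark}
The exercise level of the perpetual American call is $K\E\{e^M\}$, see \cite{Mor}. That of the perpetual Bermudan call with exercise dates $S_k$ is $K\E\{e^{\overline Y}\}$, see \cite{DLT}. So \eqref{eq:call} says that
\[
\text{swing level}\times\text{Bermudan level}=\text{strike}\times\text{American level}.
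\]
If $U$ is exponential with rate $\lambda$, then $\sum_kk^{-1}\Pp(S_k\in dt)=(1-e^{-\lambda t})\,dt/t$. Formula \eqref{eq:call} then gives the American level for the rate $r+\lambda$, as found in \cite{CL}.
\end{remark}

\subsection{Geometric Brownian motion with a constant refraction period}
Let $U=\delta$ and $X_t=X_0+\mu_0t+\sigma W_t$, where $\mu_0=\mu-\sigma^2/2$ and $\mu<r$. Then $M$ is exponential with rate $b>1$, the positive root of $\sigma^2b^2/2+\mu_0b=r$. With $\Phi$ the standard normal distribution function, \eqref{eq:call} reads
\[
e^{x_\infty}=\frac{bK}{b-1}\exp\Big(-\sum_{k\ge1}\frac{e^{-rk\delta}}k\Big[e^{\mu k\delta}\,\Phi\Big(\frac{\mu_0+\sigma^2}\sigma\sqrt{k\delta}\Big)-\Phi\Big(\frac{\mu_0}\sigma\sqrt{k\delta}\Big)\Big]\Big).
\]
For $z\le0$ we have $\E\{(e^{z+M}-1)^+\}=e^{bz}/(b-1)$. Insert this in \eqref{eq:callvalue} and apply \eqref{eq:spitzer} to $-Y$. For $x\le x_\infty$ we obtain
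\[
V^\infty(x)=\frac{Ke^{b(x-x_\infty)}}{b-1}\exp\Big(\sum_{k\ge1}\frac1k\Big[\Phi\Big(-\frac{\mu_0+b\sigma^2}\sigma\sqrt{k\delta}\Big)+e^{-rk\delta}\,\Phi\Big(\frac{\mu_0}\sigma\sqrt{k\delta}\Big)\Big]\Big).
\]
For the parameters $r=0.05$, $\mu=0.008$, $\sigma=0.125$, $K=2$ of \cite{CL} and $\delta=10$, the exercise level is about $2.53$. For exponential periods with the same mean it is about $2.59$.

\subsection{Exercise at a bounded rate}
Many contracts limit the rate of exercise and the total volume, see \cite{ELN}. The same constraints describe a mine with a finite reserve and no switching costs, cf.\ \cite{BrS}. For $q>0$, let
\[
\mathcal V(q,x)=\sup_u\E_x\Big\{\int_0^\infty e^{-rt}u_tg(X_t)\,dt\Big\},
\]
where $u$ is progressively measurable with $0\le u\le1$ and $\int_0^\infty u_t\,dt\le q$. Here it is the volume that becomes a maturity.

\begin{proposition}
Assume \textup{(A1)} with $h$ continuous and $|h(x)|\le A(1+e^{\theta x})$, where $A,\theta\ge0$ and $\E\{e^{\theta X_1}\}<e^r$. Then
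\[
\mathcal V(q,x)=\E_x\{w(M)\},\qquad w(y)=\sup_{\tau\le q}\E_y\Big\{\int_0^\tau e^{-rs}h(X_s)\,ds\Big\}.
\]
\end{proposition}

\begin{proof}
Consider \eqref{eq:problem} with $U=\delta=q/N$. The dual chain is $Y_k=X_{k\delta}$.

Given $u$, put $\tau(a)=\inf\{t:\int_0^tu_s\,ds>a\}$. Since $u\le1$, we have $\tau(a+\delta)\ge\tau(a)+\delta$. A change of variables gives
\[
\int_0^\infty e^{-rt}u_tg(X_t)\,dt=\int_0^\delta\sum_{i=0}^{N-1}e^{-r\tau(a+i\delta)}g(X_{\tau(a+i\delta)})\,da,
\]
so $\mathcal V\le\delta V^N$. Conversely, every policy yields the admissible rate $u=\sum_{i\le N}\one_{[\tau_i,\tau_i+\delta)}$. Each right then earns $\int_0^\delta e^{-rs}P_sg\,ds\ge(\Lambda h^\delta)^+$, where $P_s$ is the semigroup of $X$ and $h^\delta=\int_0^\delta e^{-rs}P_sh\,ds$ is continuous and non-decreasing. Theorem \ref{thm:finite}, applied to $h^\delta$ and to $h$, gives $\Lambda w'_N\le\mathcal V\le\Lambda w''_N$, where
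\[
w'_N(y)=\sup_{\nu\le N}\E_y\Big\{\int_0^{\nu\delta}e^{-rs}h(X_s)\,ds\Big\},\qquad
w''_N(y)=\sup_{\nu\le N}\E_y\Big\{\sum_{k<\nu}\delta e^{-rk\delta}h(X_{k\delta})\Big\}.
\]
By the Markov property, $\nu$ may range over all $(\mathcal F_{k\delta})$-stopping times.

Let $\Xi=\sup_{s\le q}|h(X_s)|$. Then $\E_y\{\Xi\}\le A'(1+e^{\theta y})$ for a constant $A'$. Rounding $\tau$ up to the grid gives $|w-w'_N|\le\delta\E_y\{\Xi\}$. With $[s]=\delta\lfloor s/\delta\rfloor$,
\[
|w'_N(y)-w''_N(y)|\le\E_y\Big\{\int_0^q\big|e^{-rs}h(X_s)-e^{-r[s]}h(X_{[s]})\big|\,ds\Big\}\longrightarrow0
\]
as $N\to\infty$. Since $\E\{e^{\theta M}\}<\infty$, dominated convergence shows that both bounds for $\mathcal V$ tend to $\Lambda w$.
\end{proof}

\section{An illustration with mean-reverting prices}\label{sec:ou}

Let $X$ be the Ornstein--Uhlenbeck process $dX_t=-\kappa X_t\,dt+\sigma\,dW_t$ with $\kappa,\sigma>0$. Its increasing fundamental solution is
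\[
\psi(x)=\int_0^\infty u^{r/\kappa-1}\exp\Big(ux-\frac{\sigma^2u^2}{4\kappa}\Big)\,du.
\]
This function is convex and grows faster than every exponential. So Lemma \ref{lem:test} applies to $(x-K)^+$, and Theorems \ref{thm:finite} and \ref{thm:infinite} cover this payoff for every strike.

The call $g(x)=(e^x-K)^+$, $K\ge0$, on the price $e^X$ behaves differently. A non-zero mean level of $X$ would only rescale the strike. The ratios $\psi'/\psi$ and $\psi''/\psi'$ are means of exponential families on $(0,\infty)$, and each increases strictly from $0$ to $\infty$. Let $a_*$ be the unique solution of $\psi''(a_*)=\psi'(a_*)$.

\begin{theorem}\label{thm:ou}
Let $g(x)=(e^x-K)^+$, and let $r,\kappa,\sigma>0$ be arbitrary.
\begin{itemize}
\item[(i)] For $N=1$, a threshold policy is optimal for every $K\ge0$.
\item[(ii)] If $K\ge e^{a_*}$, a threshold policy is optimal for every $N\le\infty$ and every refraction law.
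\item[(iii)] For every constant period $U=\delta>0$, there are $N_0<\infty$ and $K_0>0$ such that $\mathcal S^N$ is disconnected whenever $N_0\le N\le\infty$ and $0\le K\le K_0$.
\end{itemize}
\end{theorem}

\begin{proof}
We start with a bound. The function $\mathcal Ae^x=(\sigma^2/2-\kappa x)e^x$ is bounded above, so $e^x+A$ is $r$-excessive for some constant $A$. Moreover,
\begin{equation}\label{eq:moment}
\E_x\{e^{X_t}\}=\exp\Big(xe^{-\kappa t}+\frac{\sigma^2}{4\kappa}(1-e^{-2\kappa t})\Big)\le e^{x^++\sigma^2/(4\kappa)}.
\end{equation}
Since $\tau_i\ge S_{i-1}$ for every policy, there is a constant $A'$, independent of $N$ and $K$, with
\begin{equation}\label{eq:bound}
V^N(x)\le\sum_{k\ge0}\E_x\{e^{-rS_k}(e^{X_{S_k}}+A)\}\le A'(1+e^x).
\end{equation}

(i) Put $h=e^x(1-\psi/\psi')-K$. The integration that gave \eqref{eq:inverse} shows that $\Lambda h=e^x-K$. The function $h$ is not monotone. However, it is negative below some point $z$, and non-negative and increasing from $z$ on. Thus $g\le\Lambda h^+$, with equality on $[z,\infty)$. Lemma \ref{lem:max} shows that $V^1=\Lambda h^+$ and that $H_z$ is optimal.

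(ii) On $(\log K,\infty)\subseteq(a_*,\infty)$, the derivative $dg/d\psi=e^x/\psi'$ is non-increasing. So Lemma \ref{lem:test} gives (A1). By \eqref{eq:bound} and Theorem \ref{thm:diffusion}, Theorems \ref{thm:finite} and \ref{thm:infinite} apply.

(iii) We write $V^N_K$ to show the strike. By \cite{CT,CD}, $V^N_K$ is the value of the ordinary stopping problem with the continuous payoff $g+QV^{N-1}_K$ when $N<\infty$. By monotone convergence, this also holds for $N=\infty$. Hence $V^N_K$ is continuous and $r$-excessive, and it is $r$-harmonic off the closed set $\mathcal S^N$, see \cite{DK}.

As $QV^{N-1}_K$ is $r$-excessive, we have $V^N_K\le V^1_K+QV^{N-1}_K$. So $\mathcal S^N$ contains $\mathcal S^1$, and thus all large $x$. If $\mathcal S^N$ is connected, it therefore has the form $\{x\ge z\}$ with $z\in[-\infty,\infty)$. On $(-\infty,z)$ the function $V^N_K$ is then bounded and $r$-harmonic, hence a multiple of $\psi$.

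Suppose that (iii) is false. Then there are $N_j\to\infty$, possibly infinite, and $K_j\to0$ whose exercise regions have the form $\{x\ge z_j\}$. Put $V=V^\infty_0$. Since $0\le V^N_0-V^N_K\le K/(1-\beta)$, both $V^{N_j}_{K_j}$ and $V^{N_j-1}_{K_j}$ converge pointwise to $V$, and they are dominated by \eqref{eq:bound}. Along a subsequence, one of the following two cases occurs.

\emph{Case 1: $z_j>a$ for all $j$ and some $a<0$.} Then $V$ is a multiple of $\psi$ on $(-\infty,a]$, that is, $V(x)=V(a)\E_x\{e^{-rH_a}\}$ for $x\le a$. The Markov property at time $\delta$ gives $QV(x)\ge V(a)\E_x\{e^{-rH_a};H_a>\delta\}$. Therefore
\[
e^x\le V(x)-QV(x)\le V(a)\,\Pp_x(H_a\le\delta).
\]
On $\{H_a\le\delta\}$, the Gaussian martingale $\sigma\int_0^te^{\kappa s}dW_s$ reaches the level $ae^{\kappa\delta}-x$ by time $\delta$. So the right-hand side is $O(e^{-\varepsilon x^2})$ as $x\to-\infty$, for some $\varepsilon>0$. This is a contradiction.

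\emph{Case 2: $z_j\to-\infty$.} Then $V=e^x+QV$ on $\R$. By \eqref{eq:moment} and \eqref{eq:bound} we have $Q^nV\to0$, so for all $t\ge0$,
\[
e^{-rt}P_tV(x)=\sum_{k\ge0}e^{-r(t+k\delta)}\,\E_x\{e^{X_{t+k\delta}}\}.
\]
Define
\[
F(u)=\exp(-ru-e^{-\kappa u}),\qquad p(s)=\sum_{i\in\mathbf Z}F(s+i\delta).
\]
Fix $s\in\R$ and put $y_n=-e^{\kappa(n\delta-s)}$. By \eqref{eq:moment} and dominated convergence, as $n\to\infty$,
\begin{align*}
e^{r(n\delta-s)}e^{-rt}P_tV(y_n)
&=\sum_{i\ge-n}F(s+t+i\delta)\exp\Big(\frac{\sigma^2}{4\kappa}\big(1-e^{-2\kappa(t+(i+n)\delta)}\big)\Big)\\
&\longrightarrow e^{\sigma^2/(4\kappa)}\,p(s+t).
\end{align*}
Since $V$ is $r$-excessive, it follows that $p(s+t)\le p(s)$ for all $s$ and all $t\ge0$. But $p$ has period $\delta$, so it is constant. This is impossible, because the Gamma function has no zeros and
\[
\int_0^\delta p(s)e^{-2\pi\mathrm is/\delta}\,ds=\int_{\R}F(u)e^{-2\pi\mathrm iu/\delta}\,du=\frac1\kappa\,\Gamma\Big(\frac r\kappa+\frac{2\pi\mathrm i}{\kappa\delta}\Big).\qedhere
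\]
\end{proof}

The intuition for (iii) is that from a very low level the price recovers at an almost predictable time. An early exercise earns little, and it is worthwhile only if the refraction periods that follow end at a favourable moment. So its merit does not depend monotonically on the price. Parts (i) and (iii) together show that the monotonicity of $h$ in (A1) cannot be weakened to the monotonicity of $h^+$, which suffices for one right.

Part (ii) covers a wide range of strikes. Indeed,
\[
\frac{\psi''(0)}{\psi'(0)}=\frac{2\sqrt\kappa}\sigma\,\frac{\Gamma(1+\frac r{2\kappa})}{\Gamma(\frac12+\frac r{2\kappa})}\ge\frac{2\sqrt\kappa}{\sigma\sqrt\pi}.
\]
So if $\sigma^2\le4\kappa/\pi$, then $a_*\le0$, and (ii) applies to every strike at or above the long-run median of the price. We do not determine the exact strike at which threshold rules cease to be optimal.

\end{document}
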